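\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rch}{rch}
\DeclareMathOperator{\pr}{pr}

\title{Every smooth manifold of positive reach has a triangulation whose
simplices are as fat as the regular simplex, up to a factor independent
of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal dependence on the dimension in Whitney's theorem on
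fat triangulations. Let $\M\subseteq\R^N$ be a smooth $d$-dimensional manifold
of positive reach. For every sufficiently small $h$ we triangulate $\M$ by
simplices of diameter at most $h$, \emph{each} of which has at least $c^d$ times
the volume of the regular $d$-simplex of edge length $h$. The constant $c>0$ is
absolute, and in large dimension any $c<1/\sqrt{2e}$ can be used. The result
applies to all closed Riemannian manifolds and to $\R^d$. Coxeter triangulations
of $\R^d$ achieve a value of $c$ of order $1/\sqrt d$, and Choudhary, Kachanovich,
and Wintraecken conjectured that this order is optimal. For fatness, their
conjecture therefore fails by the largest possible order of magnitude.
\end{abstract}

\section{Introduction}

Whitney \cite{Whitney} measured the quality of a $d$-simplex by comparing its
volume with the $d$-th power of its diameter. He called the ratio the fullness;
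today it is usually called the fatness. To compare different dimensions one
normalizes by the regular simplex and takes a $d$-th root. We thus define the
\emph{fatness} of a $d$-simplex $\sigma$ as
\[
\Theta(\sigma)=\left(\frac{\vol(\sigma)}{V_d(\diam\sigma)}\right)^{1/d},
\qquad V_d(h)=\frac{\sqrt{d+1}}{2^{d/2}\,d!}\,h^d ,
\]
where $V_d(h)$ is the volume of the regular simplex of edge length $h$. The
regular simplex has the largest volume for a given diameter, so $\Theta\le 1$.

Whitney showed that smooth manifolds have fine triangulations whose fatness is
bounded away from zero. Such triangulations were studied further by Cheeger,
M\"uller, and Schrader \cite{CMS}. How large the bound can be is a question even
for $\R^d$. The standard triangulation of the cubical grid has fatness of order
$1/\sqrt d$. Choudhary, Kachanovich, and Wintraecken \cite{CKW} computed several
quality measures, fatness among them, for all Coxeter triangulations. They found
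that the quality is always $O(1/\sqrt d)$ relative to the regular simplex, and
conjectured that no triangulation of Euclidean space does asymptotically better.

In this paper we show that the fatness need not decay at all. Every smooth
$d$-manifold of positive reach has arbitrarily fine triangulations in which every
$d$-simplex satisfies
\[
\Theta(\sigma)\ge c_d>0,\qquad\text{where}\qquad
\liminf_{d\to\infty}c_d\ \ge\ \frac1{\sqrt{2e}}=0.428\ldots
\]
(Theorem~\ref{thm:main}). Since $\Theta\le1$, this is optimal up to an absolute
constant.

Our bound concerns volume. The conjecture in \cite{CKW} also covers measures
based on the altitudes or the inradius, as well as Delaunay protection. We make
no claim about those.

\subparagraph{Contribution and related work}
Three points distinguish our result from earlier ones.

Firstly, the bound does not deteriorate with the dimension. To our knowledge, the
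best previous bound for $\R^d$ was of order $1/\sqrt d$ \cite{CKW}. The quality
guaranteed by sliver removal and by perturbation \cite{CDEFT,Li,BDGpert} tends to
zero much faster.

Secondly, curvature costs nothing. We obtain the same constant on every manifold
as in $\R^d$, whatever the ambient dimension. For earlier quantitative
triangulations of manifolds we refer to \cite{BG,BDGman,BKW}.

Thirdly, we remove slivers in a different way. Near a given point, our random
sample spans $d^{O(d)}$ simplices. These are too many for a union bound to exclude
$d$-dimensional slivers. The bound does succeed for simplices of codimension about
$\log^2 d$. We therefore keep faces of the Delaunay triangulation of at least this
codimension, and replace the rest by a robust version of the barycentric
subdivision. Each simplex receives only polylogarithmically many new vertices, and
together they cost a factor $e^{-o(d)}$ in volume.

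Several ingredients are borrowed. Random coverings of low multiplicity go back to
Erd\H os and Rogers \cite{ER}, and F\"uredi and Kang \cite{FK} obtained them from
the local lemma. Weighted barycentres of subsets appear in Aurenhammer's
description of higher-order Voronoi diagrams \cite{Aur}. Random placement of new
vertices is used against slivers in \cite{Li}, and weights are used in
\cite{CDEFT}. Protection is due to Boissonnat, Dyer, and Ghosh \cite{BDGstab}, and
the gluing of triangulations of tangent spaces follows \cite{BG}.

\subparagraph{Motivation}
Fatness is the hypothesis under which the curvatures of piecewise flat
approximations converge \cite{CMS}. It also governs the size of a mesh, globally
and locally: a lower bound on the volume of every simplex bounds the number of
simplices in every region. For a given diameter, passing from fatness
$1/\sqrt d$ to constant fatness divides this bound by $d^{d/2}$, up to an
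exponential factor.

\subparagraph{Outline}
Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:construction} we
construct the triangulation at unit scale. In Section~\ref{sec:quant} we estimate
the parameters and deduce the main theorem. Three elementary claims are proved in
the appendix.

\section{Preliminaries: Reach, weighted Delaunay subdivisions, and random points}
\label{sec:prelim}

We write $B(x,s)$ for an open Euclidean ball and $\omega_d$ for the volume of the
unit ball of $\R^d$. A \emph{flat} is a non-empty affine subspace. For points
$x_0,\dots,x_k$ we write $D(x_0,\dots,x_k)$ for $k!$ times the $k$-volume of their
convex hull. This is the product over $i\ge1$ of the distances from $x_i$ to the
affine hull of $x_0,\dots,x_{i-1}$.

\textbf{\emph{Throughout, $d\ge2$, and $\M\subseteq\R^N$ is a smooth
$d$-dimensional submanifold without boundary that is closed as a subset.}}
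It need not be compact.

\subparagraph{The reach}
The reach $\tau=\rch(\M)\in[0,\infty]$ is the largest number such that every point
at distance less than $\tau$ from $\M$ has a unique closest point on $\M$. We
denote that closest point by $\pr(\cdot)$ and assume $\tau>0$.

\begin{lemma}[Theorem 4.8 of \cite{Federer}, and \cite{BLW}]\label{lem:reach}
The map $\pr$ is continuous at distance less than $\tau$ from $\M$. If $\nu$ is
normal to $\M$ at $x$ and $|\nu|<\tau$, then $\pr(x+\nu)=x$. For $x,y\in\M$,
\[
\dist(y-x,T_x\M)\le\frac{|y-x|^2}{2\tau},\qquad
\sin\frac{\angle(T_x\M,T_y\M)}2\le\frac{|y-x|}{2\tau}.
\]
\end{lemma}

We work at unit scale on a manifold of very large reach. The symbol $o_\tau(1)$
stands for a quantity whose absolute value is bounded by a function of $d$ and
$\tau$ alone, which tends to $0$ as $\tau\to\infty$ with $d$ fixed. For $x\in\M$,
let $\pi_x(y)$ be the orthogonal projection of $y-x$ onto $T_x\M\cong\R^d$.

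\begin{claim}\label{cl:chart}
Let $\tau$ be large, $x\in\M$, and $U=\M\cap B(x,100)$. Then $U$ lies within
distance $o_\tau(1)$ of $x+T_x\M$. The map $\pi_x$ is a diffeomorphism from $U$
onto an open set containing $B(0,99)$, and it multiplies distances by factors
between $1-o_\tau(1)$ and $1$. In particular, its Jacobian lies in $[1/2,1]$.
\end{claim}

\subparagraph{Weighted Delaunay subdivisions}
Consider finitely many labelled points $a_v$ that affinely span $\R^d$, with
weights $w_v\in\R$. Put $F_v(c)=|c-a_v|^2+w_v$. For $c\in\R^d$, the set of labels
$v$ that minimize $F_v(c)$ is called a \emph{cell} with \emph{centre} $c$. We use
two standard facts \cite{DRS}. The convex hulls of the $d$-dimensional cells cover
the convex hull of all the points. The convex hulls of two cells intersect in the
convex hull of their common labels.

\subparagraph{Random points}
We use the local lemma in the following form.

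\begin{lemma}[Local lemma \cite{EL,AS}]\label{lem:LLL}
Suppose that each of finitely many events has probability at most $p$ and is
mutually independent of all but at most $k$ of the others. If $ep(k+1)\le1$, then
with positive probability none of them occurs.
\end{lemma}

The next claim is a standard moment computation, compare \cite{Miles}. It shows
that simplices of large codimension are very unlikely to be flat.

\begin{claim}\label{cl:moment}
Let $1\le j<d$, and let $X_0,\dots,X_{d-j}$ be independent and uniform in the unit
ball of $\R^d$. Then $\Lambda(d,j)=\mathbb E\,D(X_0,\dots,X_{d-j})^{-j}$ is finite.
If $j$ is even, then $\Lambda(d,j)\le e^{dj/2}$.
\end{claim}

Our last tool places a point away from many flats at once.

\begin{claim}\label{cl:avoid}
Let $Q\subset\R^N$ be non-empty, compact, and convex, and consider at most $J$
flats. There is a point $y\in Q$ such that each of these flats $E$ satisfies
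\[
\dist(y,E)\ge\frac1{5J^2}\max_{y'\in Q}\dist(y',E).
\]
\end{claim}

\section{Construction of a fat triangulation}\label{sec:construction}

We first fix the parameters. All of them are positive and depend on $d$ only.
Their size plays no role until Section~\ref{sec:quant}.

\begin{assumption}\label{ass}
Let $A\ge1$ be a large absolute constant, to be fixed in Lemma~\ref{lem:sample}.
\begin{itemize}
\item The combinatorial parameters are
\[
j=\min\{d-1,\,2\lceil\ln^2d\rceil\},\quad n=d-j,\quad
u=1+\lceil\ln^4d\rceil,\quad m=d+u,\quad L=m-n.
\]
\item The parameters of the sample are
\[
r=1+\frac2d,\qquad
D_*=\left(\frac{d^{-Ad}}{\Lambda(d,j)}\right)^{1/j},\qquad
\delta=d^{-A-Ad/(u-1)}.
\]
\item The parameters of the new vertices are
\[
\delta_k=(8m)^{k-m-1}\delta\quad(n\le k\le m),\qquad
\eta=\frac{\delta_n}{30},\qquad J=(mL+1)^{2L},\qquad\gamma=\frac1{30J^2}.
\]
Note that $r\le2$, $\delta\le1/d$, and $\eta\le1/100$.
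\item The reach $\tau$ is at least $\tau_0(d)$, where $\tau_0(d)$ is so large that
each term $o_\tau(1)$ below is as small as the argument requires.
\end{itemize}
\end{assumption}

\subparagraph{The sample}
We begin with a sample that has no flat $n$-simplices and no large, nearly
cospherical subsets.

\begin{lemma}\label{lem:sample}
There is a set $P\subset\M$ such that the following holds for every $x\in\M$.
\begin{enumerate}
\item[(P1)] $\dist(x,P)\le1+1/d$.
\item[(P2)] The ball $B(x,r)$ contains at most $5000d^2$ points of $P$.
\item[(P3)] Any $n+1$ distinct points of $P\cap B(x,r)$ satisfy $D\ge D_*$.
\item[(P4)] For every $a\in\R$, fewer than $m$ points $p\in P\cap B(x,r)$ satisfy
$\bigl||p-x|^2-a\bigr|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a Poisson process on $\M$ of intensity $18d^2/\omega_d$. Let $Z$ be a
maximal $(1/d)$-separated subset of $\M$. Fix $z\in Z$ and put
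$U_z=\M\cap B(z,1+3/d)$. We define four bad events that depend only on
$P\cap U_z$. If none of them occurs, then (P1)--(P4) hold for all $x\in\M$ with
$|x-z|\le1/d$. We show that each has probability at most $d^{-9d}$. Below, $C$
denotes an absolute constant, and volumes on $\M$ are estimated with
Claim~\ref{cl:chart}.

The first event is that $P\cap B(z,1)$ is empty. The volume of $\M\cap B(z,1)$ is
at least $\omega_d/2$, so the probability is at most $e^{-9d^2}$.

The second event is that $U_z$ contains more than $5000d^2$ points. The mean number
is at most $36e^3d^2<724d^2$. By the Chernoff bound, the probability is at most
$2^{-5000d^2}$.

The third event is that some $n+1$ points of $P\cap U_z$ have $D<D_*$. The map
$\pi_z$ does not increase $D$, and it sends $U_z$ into a ball of radius
$1+3/d\ge1$. By Markov's inequality, $n+1$ uniform points of this ball have $D<D_*$
with probability at most $\Lambda(d,j)D_*^j=d^{-Ad}$. Since $n+1\le d$, the expected
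number of offending tuples is at most $(724d^2)^dd^{-Ad}$.

For the fourth event, let $Y$ be a maximal $\delta$-separated subset of
$\{x\in\M:|x-z|\le1/d\}$. It has at most $(C/\delta)^d$ elements. Suppose that (P4)
fails at a point $x$ of this set. Moving $x$ to the nearest $y\in Y$ changes the
squared distances in (P4) by at most $5\delta$. Hence, for one of at most
$C/\delta$ multiples $a'$ of $\delta$, the shell
\[
\bigl\{p\in U_z:\bigl||p-y|^2-a'\bigr|<7\delta\bigr\}
\]
contains at least $m$ points of $P$. The fourth event is that this happens for
some pair $(y,a')$. The map $\pi_y$ sends the shell into
$\{q:|q|<1+4/d,\ ||q|^2-a'|<8\delta\}$, a set of volume at most
$8e^4d\delta\omega_d$. The mean number of points in the shell is thus at most
$Cd^3\delta$. The probability of the event is at most
\[
(C/\delta)^{d+1}(Cd^3\delta)^{m}=(C^2d^3)^{d+1}(Cd^3\delta)^{u-1}
\le(C^2d^3)^{d+1}d^{-Ad},
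\]
provided that $Cd^3\le d^A$.

We now fix $A$ so large that the last two bounds are at most $d^{-9d}$ for every
$d\ge2$. The sets $U_z$ and $U_{z'}$ are disjoint unless $|z-z'|\le5$. By a packing
argument in $T_z\M$, this leaves at most $(20d+1)^d\le d^{6d}$ points $z'$,
including $z$. By Lemma~\ref{lem:LLL}, the bad events of any finite subset of $Z$
can be avoided simultaneously.

If $Z$ is infinite, we exhaust it by finite subsets. By (P2), a subsequence of the
resulting samples converges locally. The limit set satisfies (P1). It also
satisfies (P2)--(P4), because a violation of one of these consists of finitely many
strict inequalities and would already occur along the subsequence.
\end{proof}

\subparagraph{The new vertices}
We fix $P$ as in Lemma~\ref{lem:sample}.

\begin{definition}[Clusters, sites, and flags]
A \emph{cluster} is a set $S\subseteq P$ with $n+1\le|S|\le m$ that lies in
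$B(x,r)$ for some $x\in\M$. A \emph{site} is a point of $P$ or a cluster. A
\emph{flag} is a set of $d+1$ sites that consists of the points of a set
$F\subseteq P$, possibly empty, and of clusters $S_1,\dots,S_s$, such that
\[
|F|\le n,\qquad F\subsetneq S_1\subsetneq\dots\subsetneq S_s .
\]
\end{definition}

Clusters have $L$ possible sizes. Every flag therefore has $s\le L$ and
$|F|\ge d+1-L$.

We assign to each site $v$ a position $b_v\in\M$. For $p\in P$ we put $b_p=p$. We
treat the clusters in order of increasing size. Suppose that $S$ occurs as $S_i$ in
a flag. The affine hull of $F\cup\{b_{S_1},\dots,b_{S_{i-1}}\}$, if non-empty, is
then called a \emph{flat below $S$}. It has dimension at most $d-1$, and it is
already determined when we come to $S$.

\begin{lemma}\label{lem:place}
For every cluster $S$ one can choose coefficients $\lambda^S_p\ge1/(2m)$, $p\in S$,
with sum $1$, and a point $b_S\in\M$ within distance $2\eta$ of
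$\bar b_S=\sum_p\lambda_p^Sp$, such that every flat $E$ below $S$ satisfies
\begin{equation}\label{eq:place}
\dist(b_S,E)\ge\gamma\max\Bigl\{\eta,\ \max_{p\in S}\dist(p,E)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We first count the flats below $S$. In a flag containing $S$ we have
$|S\setminus F|\le m-(d+1-L)\le2L$. The sets $F,S_1,\dots,S_{i-1}$ are determined
by listing the points of $S\setminus F$, each with the index of the first cluster
that contains it. Hence there are at most $(mL+1)^{2L}=J$ flats below $S$.

Pick $p_0\in S$, and let $Q$ be the set of points $\sum_p\lambda_pp+t$, where
$\lambda_p\ge1/(2|S|)$, $\sum_p\lambda_p=1$, $t\in T_{p_0}\M$, and $|t|\le\eta$.
Let $E$ be a flat below $S$, and let $W$ be the maximum of $\dist(\cdot,E)$ on $Q$.
The set $Q$ contains the centroid $o$ of $S$ and the midpoints $(o+p)/2$. It follows
that $\dist(p,E)\le3W$ for all $p\in S$. Since $\dim E<d$, some unit vector
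$t\in T_{p_0}\M$ is orthogonal to $E$. Both points $o\pm\eta t$ lie in $Q$, so
$W\ge\eta$.

Claim~\ref{cl:avoid} now gives a point $y\in Q$ that satisfies \eqref{eq:place}
with $2\gamma$ in place of $\gamma$. We take $\lambda^S$ from a representation of
$y$. By Claim~\ref{cl:chart}, there is a point $b_S\in\M\cap B(p_0,100)$ with
$\pi_{p_0}(b_S)=\pi_{p_0}(y)$, and $|b_S-y|=o_\tau(1)\le\gamma\eta$. This point has
the required properties.
\end{proof}

We identify a flag with the simplex spanned by the positions of its sites. The term
$\eta$ in \eqref{eq:place} is very small, so it matters that the next proof uses it
only $j$ times.

\begin{lemma}[Flags are fat]\label{lem:fat}
Every flag $\sigma$ satisfies
\[
\diam\sigma\le\ell_0:=2r+4\eta\le5,\qquad
D(\sigma)\ge D_0:=\Bigl(\frac{\gamma}{d+1}\Bigr)^{L}\eta^{\,j}D_* .
\]
\end{lemma}

\begin{proof}
All vertices lie within distance $2\eta$ of the convex hull of $S_s$, which gives
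the bound on the diameter.

Let $x_1,\dots,x_{d+1}$ be the points of $F$ followed by $b_{S_1},\dots,b_{S_s}$.
Put $f=|F|$ and $\kappa=\gamma/(d+1)$. Choose $G$ with $F\subseteq G\subseteq S_1$
and $|G|=n+1$. We exchange the points of $G\setminus F$ for new vertices one at a
time. More precisely, for $f\le i\le n+1$ we find $G_i\subseteq G$ with
$|G_i|=n+1-i$ and
\begin{equation}\label{eq:exchange}
D(x_1,\dots,x_i,G_i)\ge\kappa^{\,i-f}D_* .
\end{equation}
For $i=f$ we take $G_f=G\setminus F$ and use (P3). Suppose that
\eqref{eq:exchange} holds for some $i\le n$. We need a point $q\in G_i$ whose
replacement by $x_{i+1}$ multiplies $D$ by at least $\kappa$.

If $i=0$, we project $x_1$ orthogonally onto the affine hull of $G$. Some
barycentric coordinate of the projection is at least $1/(n+1)\ge\kappa$, and we let
$q$ be the corresponding vertex.

If $i\ge1$, let $E$ be the affine hull of $x_1,\dots,x_i$, and let $\phi(y)$ be the
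component of $y-x_1$ orthogonal to $E$. The vectors $\phi(q)$, $q\in G_i$, are
linearly independent. Let $H$ be the largest of their norms. Write
\[
\phi(x_{i+1})=\sum_{q\in G_i}\alpha_q\phi(q)+\nu,
\]
with $\nu$ orthogonal to all the $\phi(q)$. Replacing $q$ by $x_{i+1}$ multiplies
$D$ by $(\alpha_q^2+|\nu|^2/h_q^2)^{1/2}$, where $h_q\le H$ is the distance from
$\phi(q)$ to the span of the other vectors. If all these factors were less than
$\kappa$, we would have
\[
\dist(x_{i+1},E)=|\phi(x_{i+1})|<(n+1)\kappa H\le\gamma H .
\]
But $x_{i+1}=b_S$ for a cluster $S\supseteq G$, and $E$ is a flat below $S$. This
contradicts \eqref{eq:place}, and \eqref{eq:exchange} follows.

In particular, $D(x_1,\dots,x_{n+1})\ge\kappa^{n+1-f}D_*$. By \eqref{eq:place},
each of the remaining $j$ vertices has distance at least
$\gamma\eta\ge\kappa\eta$ from the affine hull of its predecessors. Since
$n+1-f+j=s\le L$, the lemma follows.
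\end{proof}

\subparagraph{The weights}
Next we choose weights that force every weighted Delaunay simplex to be a flag. For
$p\in P$ and for a cluster $S$, put
\[
g_p(x)=|x-p|^2,\qquad g_S(x)=\sum_{p\in S}\lambda^S_p|x-p|^2-\delta_{|S|}.
\]
With $\bar b_p=p$, every site $v$ has $g_v(x)=|x-\bar b_v|^2+\bar w_v$ for a
constant $\bar w_v\in[-1,4]$, and $\bar w_p=0$. We allow any weights
$w_v\in[\bar w_v,\bar w_v+\eta]$ and put
\[
f_v(x)=|x-b_v|^2+w_v .
\]
By (P2) and Claim~\ref{cl:chart}, the number of sites positioned within distance
$50$ of a point of $\M$ is bounded in terms of $d$.

\begin{lemma}[Nearly minimal sites form flags]\label{lem:flag}
Let $x\in\M$. Any $d+1$ distinct sites $v$ with
$f_v(x)\le\min_{v'}f_{v'}(x)+\eta$ form a flag.
\end{lemma}

\begin{proof}
If $|x-b_v|\le3$, then $|f_v(x)-g_v(x)|\le2\eta(6+2\eta)+\eta\le14\eta$. Otherwise
$f_v(x)$ and $g_v(x)$ both exceed $7$. By (P1), the minima of $f$ and $g$ over all
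sites are less than $3$. The given sites therefore satisfy
\begin{equation}\label{eq:active}
g_v(x)\le\min_{v'}g_{v'}(x)+\delta_n ,
\end{equation}
because $29\eta\le\delta_n$. We call a site \emph{active} if it satisfies
\eqref{eq:active}.

Let $t_0=\dist(x,P)^2$, so that $\min_v g_v(x)\le t_0$. For $n\le k\le m$ put
\[
N_k=\{p\in P: g_p(x)\le t_0+4m\delta_k\}.
\]
These sets increase with $k$. Since $4m\delta_m=\delta/2$, they lie in $B(x,r)$ by
(P1), and they have fewer than $m$ elements by (P4).

Let $S$ be an active cluster of size $k$. Then
$\sum_p\lambda^S_p(g_p(x)-t_0)\le\delta_k+\delta_n\le2\delta_k$. All terms are
non-negative and $\lambda_p^S\ge1/(2m)$, so $S\subseteq N_k$. If $S\ne N_k$, then
$N_k$ contains a cluster $S'$ of size $k+1$, and
\[
g_{S'}(x)\le t_0+4m\delta_k-\delta_{k+1}=t_0-4m\delta_k
<t_0-\delta_k-\delta_n\le g_S(x)-\delta_n .
\]
This contradicts \eqref{eq:active}. Hence $S=N_k$, and the active clusters are
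nested.

An active point $p\in P$ has $g_p(x)\le t_0+\delta_n$. It lies in $N_n$, and thus in
every active cluster. If there were $n+1$ active points, they would form a cluster
$S'$ with $g_{S'}(x)\le t_0+\delta_n-\delta_{n+1}<t_0-\delta_n$. Then no point of
$P$ would be active. So there are at most $n$ active points, and any $d+1$ active
sites form a flag.
\end{proof}

We use the remaining freedom in the weights to make the Delaunay condition
insensitive to a change of tangent space. Let $\sigma$ be a flag. A site
$v\notin\sigma$ is a \emph{neighbour} of $\sigma$ if $b_v$ lies within distance $15$
of a vertex of $\sigma$. Let $\beta_i$, $i\in\sigma$, be the barycentric coordinates
of the orthogonal projection of $b_v$ onto the affine hull of $\sigma$, and put
\[
\Delta(\sigma,v)=w_v-\sum_{i\in\sigma}\beta_i\bigl(|b_i-b_v|^2+w_i\bigr).
\]

\begin{lemma}[Protection]\label{lem:protect}
There is $\rho>0$, depending only on $d$, and a choice of the weights such that
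$|\Delta(\sigma,v)|\ge\rho$ for every flag $\sigma$ and each of its neighbours $v$.
\end{lemma}

\begin{proof}
Choose the weights independently and uniformly in their intervals. The coefficient
of $w_v$ in $\Delta(\sigma,v)$ is $1$, so the event $|\Delta(\sigma,v)|<\rho$ has
probability at most $2\rho/\eta$. It involves $d+2$ weights, and the number of
events involving a given weight is bounded in terms of $d$. For small $\rho$,
Lemma~\ref{lem:LLL} allows us to avoid any finite family of these events. The
events are open and the product of the intervals is compact, so we can avoid all of
them.
\end{proof}

We fix such weights. Let $K$ be the abstract simplicial complex formed by the flags
$\sigma$ with $\Delta(\sigma,v)>0$ for all neighbours $v$, together with their
faces. It is locally finite.

\begin{theorem}\label{thm:unit}
Under Assumption~\ref{ass}, the positions $b_v$ embed $K$ linearly in $\R^N$, and
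$\pr\colon|K|\to\M$ is a homeomorphism. Every $d$-simplex $\sigma$ of $K$ satisfies
$\diam\sigma\le\ell_0$ and $D(\sigma)\ge D_0$.
\end{theorem}

\begin{proof}
The last sentence is Lemma~\ref{lem:fat}. For the rest, fix $x\in\M$. Let
$\mathcal V_x$ be the set of sites with $|b_v-x|\le50$. We consider the weighted
Delaunay subdivision of the points $a_v=\pi_x(b_v)$, $v\in\mathcal V_x$, with the
weights $w_v\in[-1,5]$ and the functions $F_v(c)=|c-a_v|^2+w_v$. Let $K_x$ be the
set of $d$-simplices of $K$ that have a vertex within distance $10$ of $x$.

\emph{Step 1: The Delaunay condition is local.}
By (P1) and Claim~\ref{cl:chart}, every point of $B(0,40)$ lies within distance
$3/2$ of some $a_p$ with $p\in P\cap\mathcal V_x$. Recall that $w_p\le1$. Let
$|a|\le10$ and $|c-a|\ge6$. Applying this to the point of the segment $[a,c]$ at
distance $6$ from $a$, we find $p$ with
\begin{equation}\label{eq:far}
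|a_p-a|\le\tfrac{15}2,\qquad
F_p(c)\le\bigl(|c-a|-\tfrac92\bigr)^2+1<|c-a|^2-1 .
\end{equation}
Now suppose that $|a_i|\le10$, and that $F_i(c)\le F_v(c)$ whenever
$|a_v-a_i|\le14$. Then \eqref{eq:far} gives $|c-a_i|<6$. Consequently
$F_i(c)<41<63<F_v(c)$ whenever $|a_v-a_i|>14$.

\emph{Step 2: The condition barely depends on $x$.}
Let $\sigma$ be a flag with a vertex within distance $10$ of $x$. Its sites and its
neighbours belong to $\mathcal V_x$. The map $\pi_x$ changes their squared distances
by $o_\tau(1)$. The coordinates $\beta_i$ solve a linear system whose coefficients
are linear in these squared distances, and whose matrix is the Gram matrix of
$\sigma$. This matrix has bounded entries and determinant $D(\sigma)^2\ge D_0^2$.
Hence $\pi_x(\sigma)$ is non-degenerate, and $\Delta(\sigma,v)$ changes by
$o_\tau(1)$ when it is computed from the projected points.

Let $c$ be the point at which all the $F_i$, $i\in\sigma$, take a common value
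$\mu$. If $a_v=\sum_i\beta_i'a_i$ with $\sum_i\beta'_i=1$, then
$\mu=\sum_i\beta_i'F_i(c)=|c-a_v|^2+\sum_i\beta'_i(|a_i-a_v|^2+w_i)$. Therefore
every neighbour $v$ satisfies
\begin{equation}\label{eq:test}
F_v(c)-\mu=\Delta(\sigma,v)+o_\tau(1).
\end{equation}
By Lemma~\ref{lem:protect}, $F_v(c)-\mu$ is non-zero and has the sign of
$\Delta(\sigma,v)$.

\emph{Step 3: Every $\sigma\in K_x$ is a cell.}
Choose $i\in\sigma$ with $|b_i-x|\le10$. A site $v\in\mathcal V_x\setminus\sigma$
with $|a_v-a_i|\le14$ is a neighbour of $\sigma$, so $F_v(c)>\mu$ by Step~2. By
Step~1, the same holds for the remaining sites of $\mathcal V_x\setminus\sigma$.
Thus $\sigma$ is exactly the cell with centre $c$. It follows that the linear
extension of $v\mapsto a_v$ is injective on the abstract subcomplex generated by
$K_x$.

\emph{Step 4: The projection of some $\sigma\in K_x$ contains $0$.}
Every open half-space with $0$ on its boundary contains some $a_p$. So $0$ lies in
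the convex hull of a $d$-dimensional cell $\Sigma$, say
$0=\sum_{i\in\Sigma}\theta_ia_i$ as a convex combination. Let $c$ be the centre of
$\Sigma$ and $\mu=\min_vF_v(c)$. Then $\mu\le|c|^2+4$. This follows from
\eqref{eq:far} with $a=0$ if $|c|\ge6$, and from a point $a_p$ near $c$ otherwise.
On the other hand,
\[
\mu=\sum_i\theta_iF_i(c)=|c|^2+\sum_i\theta_i\bigl(|a_i|^2+w_i\bigr).
\]
Hence some $i\in\Sigma$ has $|a_i|^2\le5$. Then $|b_i-x|<4$, and Step~1 gives
$|c|<9$.

Write $c=\pi_x(x')$ with $x'\in\M\cap B(x,10)$. We have
$f_v(x')=F_v(c)+o_\tau(1)$ for $v\in\mathcal V_x$, and $f_v(x')>1000$ for all other
sites. Every site of $\Sigma$ therefore minimizes $f_v(x')$ up to an error $\eta$.
Choose a set $\sigma\subseteq\Sigma$ of $d+1$ sites that contains $i$. It is a flag
by Lemma~\ref{lem:flag}. Its neighbours satisfy $F_v(c)\ge\mu$, so
$\sigma\in K_x$ by Step~2. By Step~3, $\sigma=\Sigma$.

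\emph{Step 5: Conclusion.}
Every point $y$ of the image of $K$ lies within distance $5<\tau$ of $\M$. If
$\pr(y)=x$, then $\pi_x(y)=0$, and every $d$-simplex containing $y$ belongs to
$K_x$. By Step~3, at most one point of the abstract complex lies over $x$. Thus $K$
is embedded and $\pr$ is injective on $|K|$.

By Step~4, for each $x\in\M$ there is $y\in|K|$ with $\pi_x(y)=0$ and
$|y-x|\le15<\tau$. Lemma~\ref{lem:reach} gives $\pr(y)=x$. So $\pr\colon|K|\to\M$ is
a continuous bijection. It is proper, because $|K|$ is closed and no point moves by
more than $5$. Hence it is a homeomorphism.
\end{proof}

\section{Quantifying the fatness as the dimension grows}\label{sec:quant}

We now undo the scaling and estimate $D_0$. In this section, $O(\cdot)$ and
$o(\cdot)$ without a subscript refer to $d\to\infty$.

\begin{theorem}\label{thm:main}
There are constants $c_d,h_d>0$, depending only on $d$, with
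\[
\liminf_{d\to\infty}c_d\ge\frac1{\sqrt{2e}}
\qquad\text{and hence}\qquad\inf_{d\ge2}c_d>0,
\]
such that the following holds. Let $\M\subseteq\R^N$ be a smooth $d$-manifold of
positive reach, and let $h$ be a real number with $0<h\le h_d\rch(\M)$. Then there is
a locally finite simplicial complex $K$ in $\R^N$, with vertices on $\M$, such that
$\pr\colon|K|\to\M$ is a homeomorphism and every $d$-simplex $\sigma$ satisfies
\[
\diam\sigma\le h,\qquad\vol(\sigma)\ge c_d^{\,d}\,V_d(h).
\]
In particular, $\Theta(\sigma)\ge c_d$.
\end{theorem}

\begin{proof}
Put $h_d=\ell_0/\tau_0(d)$. We scale $\M$ by the factor $\ell_0/h$, apply
Theorem~\ref{thm:unit}, and scale back. This proves the statement with
\[
c_d=\frac{\sqrt2}{\ell_0}\left(\frac{D_0}{\sqrt{d+1}}\right)^{1/d}>0 .
\]
For large $d$, the number $j=2\lceil\ln^2d\rceil$ is even. By
Claim~\ref{cl:moment},
\[
\ln D_*\ge-\frac d2-\frac{Ad\ln d}{j}=-\frac d2-o(d).
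\]
Furthermore, $L=O(\ln^4d)$ and $\ln J=O(\ln^5d)$. It follows that
\[
L\ln\frac{d+1}\gamma=O(\ln^9d),\qquad
j\ln\frac1\eta=O(\ln^2d)\cdot O\Bigl(\frac d{\ln^3d}+\ln^5d\Bigr)=o(d).
\]
Hence $D_0\ge e^{-d/2-o(d)}$. Since $\ell_0\to2$, we obtain
$\liminf c_d\ge\frac{\sqrt2}{2}e^{-1/2}=1/\sqrt{2e}$.
\end{proof}

Euclidean space has infinite reach, and $\pr$ is the identity on it. This gives the
counterexample announced in the introduction.

\begin{corollary}
There is an absolute constant $c>0$ such that, for every $d$, the space $\R^d$ has a
triangulation in which all $d$-simplices have diameter between $c$ and $1$ and
fatness at least $c$.
\end{corollary}

For curved simplices we define the fatness by the same formula, using the Riemannian
volume and diameter.

\begin{corollary}
Every closed smooth Riemannian $d$-manifold has, for each $c<c_d$, arbitrarily fine
smooth triangulations in which all $d$-simplices have fatness at least $c$.
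\end{corollary}

\begin{proof}
By Nash's theorem \cite{Nash}, the manifold has a smooth isometric embedding in some
$\R^N$. The image has positive reach because it is compact. We apply
Theorem~\ref{thm:main} and let $h\to0$. At unit scale this means $\tau\to\infty$.

Let $y$ be a point of a $d$-simplex $\sigma$, and write $x=\pr(y)$ and $\nu=y-x$.
The differential of $\pr$ at $y$ is the orthogonal projection onto $T_x\M$ followed
by $(I-\mathcal A_\nu)^{-1}$. Here the shape operator $\mathcal A_\nu$ has norm at
most $|\nu|/\tau\le5/\tau$. The vertices of $\sigma$ lie within $o_\tau(1)$ of
$x+T_x\M$, and its altitudes are at least $D_0/5^{d-1}$. So $\sigma$ makes an angle
$o_\tau(1)$ with $T_x\M$. Thus $\pr$ restricts on $\sigma$ to a smooth embedding that
changes lengths and volumes by factors $1+o_\tau(1)$.
\end{proof}

\section{Conclusion and future work}

We proved that Euclidean space and all smooth manifolds of positive reach have
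triangulations whose fatness is bounded below by an absolute constant. In large
dimension the bound is within a factor $\sqrt{2e}+o(1)$ of the fatness of the regular
simplex. The result is asymptotic: the error terms decay slowly, and we made no
attempt to estimate $h_d$. It would be interesting to have an explicit construction
that allows fast point location, as Coxeter triangulations do.

We do not know the best limiting constant. We bounded the diameter of a simplex by
about twice the sampling radius, whereas two random points of a high-dimensional
sphere are typically only $\sqrt2$ radii apart. Closing this gap would give the
following.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $1/\sqrt e$ in place of $1/\sqrt{2e}$.
\end{conjecture}

\begin{thebibliography}{99}\small
\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th
edition, 2016.
\bibitem{Aur} F. Aurenhammer. A new duality result concerning Voronoi diagrams.
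\emph{Discrete Comput. Geom.} 5, 1990.
\bibitem{BDGstab} J.-D. Boissonnat, R. Dyer, and A. Ghosh. The stability of Delaunay
triangulations. \emph{Internat. J. Comput. Geom. Appl.} 23, 2013.
\bibitem{BDGpert} J.-D. Boissonnat, R. Dyer, and A. Ghosh. Delaunay stability via
perturbations. \emph{Internat. J. Comput. Geom. Appl.} 24, 2014.
\bibitem{BDGman} J.-D. Boissonnat, R. Dyer, and A. Ghosh. Delaunay triangulation of
manifolds. \emph{Found. Comput. Math.} 18, 2018.
\bibitem{BG} J.-D. Boissonnat and A. Ghosh. Manifold reconstruction using tangential
Delaunay complexes. \emph{Discrete Comput. Geom.} 51, 2014.
\bibitem{BKW} J.-D. Boissonnat, S. Kachanovich, and M. Wintraecken. Triangulating
submanifolds: an elementary and quantified version of Whitney's method.
\emph{Discrete Comput. Geom.} 66, 2021.
\bibitem{BLW} J.-D. Boissonnat, A. Lieutier, and M. Wintraecken. The reach, metric
distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl.
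Comput. Topol.} 3, 2019.
\bibitem{CMS} J. Cheeger, W. M\"uller, and R. Schrader. On the curvature of piecewise
flat spaces. \emph{Comm. Math. Phys.} 92, 1984.
\bibitem{CDEFT} S.-W. Cheng, T. K. Dey, H. Edelsbrunner, M. A. Facello, and S.-H.
Teng. Sliver exudation. \emph{J. ACM} 47, 2000.
\bibitem{CKW} A. Choudhary, S. Kachanovich, and M. Wintraecken. Coxeter
triangulations have good quality. \emph{Math. Comput. Sci.} 14, 2020.
\bibitem{DRS} J. A. De Loera, J. Rambau, and F. Santos. \emph{Triangulations}.
Springer, 2010.
\bibitem{EL} P. Erd\H os and L. Lov\'asz. Problems and results on 3-chromatic
hypergraphs and some related questions. In \emph{Infinite and Finite Sets}.
North-Holland, 1975.
\bibitem{ER} P. Erd\H os and C. A. Rogers. Covering space with convex bodies.
\emph{Acta Arith.} 7, 1962.
\bibitem{Federer} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93,
1959.
\bibitem{FK} Z. F\"uredi and J.-H. Kang. Covering the $n$-space by convex bodies and
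its chromatic number. \emph{Discrete Math.} 308, 2008.
\bibitem{Li} X.-Y. Li. Generating well-shaped $d$-dimensional Delaunay meshes.
\emph{Theoret. Comput. Sci.} 296, 2003.
\bibitem{Miles} R. E. Miles. Isotropic random simplices. \emph{Adv. Appl. Probab.} 3,
1971.
\bibitem{Nash} J. Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of
Math.} 63, 1956.
\bibitem{Whitney} H. Whitney. \emph{Geometric Integration Theory}. Princeton
University Press, 1957.
\end{thebibliography}

\appendix
\section{Proofs of the claims}

\begin{proof}[Proof of Claim~\ref{cl:chart}]
By Lemma~\ref{lem:reach}, $U$ lies within distance $5000/\tau$ of $x+T_x\M$. For
distinct $y,y'\in U$, the same lemma shows that $y'-y$ makes an angle $o_\tau(1)$
with $T_y\M$, and that $T_y\M$ makes an angle $o_\tau(1)$ with $T_x\M$. This gives
the bounds on distances and on the Jacobian. Hence $\pi_x$ is a diffeomorphism from
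$U$ onto an open set containing $0$.

The points of $U$ that project into $B(0,99)$ lie in the compact subset
$\{y\in\M:|y-x|\le99.5\}$ of $U$. So $\pi_x(U)\cap B(0,99)$ is also closed in
$B(0,99)$, and it is the whole ball.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:moment}]
Let $X$ be uniform in the unit ball, and let $Y_q$ be its projection onto a linear
subspace of dimension $q>j$. The density of $Y_q$ is bounded, radial, and
non-increasing. Among balls of a given radius, the one centred at $0$ therefore has
the largest probability. Thus every flat $E$ of codimension $q$ satisfies
\[
\mathbb E\dist(X,E)^{-j}\le\mathbb E|Y_q|^{-j}<\infty .
\]
Writing $D$ as a product of successive distances and conditioning, we obtain
$\Lambda(d,j)\le\prod_{q=j+1}^d\mathbb E|Y_q|^{-j}$.

The variable $|Y_q|^2$ has the beta distribution with parameters $q/2$ and
$(d-q)/2+1$. For $j=2t$ this gives
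\[
\mathbb E|Y_q|^{-j}=\prod_{i=1}^t\frac{d+2-2i}{q-2i}\le\Bigl(\frac d{q-j}\Bigr)^t.
\]
Hence $\Lambda(d,j)\le\bigl(d^{\,d-j}/(d-j)!\bigr)^t\le e^{dt}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:avoid}]
We may assume that the flats are $E_1,\dots,E_J$, with repetitions if necessary.
Write $\dist(\cdot,E_i)=|\phi_i(\cdot)|$ with $\phi_i$ an affine map, and let
$W_i=\max_Q|\phi_i|$. Choose $y_i,y_i'\in Q$ maximizing
$s_i=|\phi_i(y_i)-\phi_i(y_i')|$. With $t_1,\dots,t_J$ independent and uniform in
$[0,1]$, put
\[
y=\frac1J\sum_{i=1}^J\bigl((1-t_i)y_i+t_iy_i'\bigr)\in Q .
\]
If $s_i\le W_i/2$, then $|\phi_i|\ge W_i/2$ on all of $Q$. Otherwise, fix all
variables except $t_i$. As $t_i$ varies, $\phi_i(y)$ moves along a line with speed
$s_i/J>W_i/(2J)$. The probability that $|\phi_i(y)|<W_i/(5J^2)$ is therefore at most
$4/(5J)$. By the union bound, $y$ satisfies all the inequalities with probability at
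least $1/5$.
\end{proof}

\end{document}
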